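\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the Gaussian law for zeta zeroes of Artin--Schreier covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucur, David, Feigon, Lal\'in and Sinha showed that, for a random Artin--Schreier cover of large genus over a fixed finite field, the number of zeta zeroes in a symmetric arc is asymptotically Gaussian, in the global and the mesoscopic regimes. We give a short proof which uses no $L$-functions, no Beurling--Selberg polynomials and no combinatorics of moments. It applies to arbitrary arcs and gives the correct variance for each of them.
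\end{abstract}

\maketitle

\section{Introduction}

For many families of curves over a fixed finite field, the number of rational points behaves in large genus like a sum of independent random variables, as Kurlberg and Rudnick \cite{kr} found for hyperelliptic curves. For the same family, Faifman and Rudnick \cite{fr} proved that the number of zeroes of the zeta function in an arc has Gaussian fluctuations. Their theorem was carried over to cyclic and abelian covers by Xiong \cite{x1,x2}, and to Artin--Schreier covers of $p$-rank $0$ by Bucur, David, Feigon, Lal\'in and Sinha \cite{bdfls}, who built on work of Entin \cite{entin}. Other $p$-rank strata are treated in \cite{bdfl}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{bdfls}.

We first set up the notation. Throughout, $q$ is a fixed power of an odd prime $p$, the integer $d\geq 2$ is prime to $p$, and implied constants depend only on $q$. Let
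\[
\mathcal F_d'=\Big\{\sum_{i=0}^d a_iX^i\in\F_q[X] : a_d\neq0,\ a_i=0 \text{ whenever } i>0 \text{ and } p\mid i\Big\}.
\]
We choose $f\in\mathcal F_d'$ uniformly at random, write $\langle\phi\rangle$ for the average of a function $\phi$ of $f$, and put $\|\phi\|_2=\langle|\phi|^2\rangle^{1/2}$. The smooth projective curve $C_f$ with affine equation $Y^p-Y=f(X)$ has genus $g=(p-1)(d-1)/2$. By Weil's theorem its zeta function is
\begin{equation}\label{zeta}
\exp\Big(\sum_{k\geq1}\#C_f(\F_{q^k})\frac{u^k}{k}\Big)
=\frac{\prod_{j=1}^{2g}\big(1-\sqrt q\,e^{2\pi i\theta_j}u\big)}{(1-u)(1-qu)},
\qquad \theta_j\in[-1/2,1/2).
\end{equation}
We identify $[-1/2,1/2)$ with $\mathbb R/\mathbb Z$, and integrals without limits are over $[-1/2,1/2)$. For an interval or arc $\I$ of length $|\I|$, let $N_\I=N_\I(C_f)$ be the number of $j$ with $\theta_j\in\I$.

\begin{thm}[{\cite[Theorem 1.1]{bdfls}}]\label{mainthm}
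Let $\I$ be an interval symmetric about the origin with $0<|\I|<1$. Suppose that $|\I|$ is fixed, or that $|\I|\to0$ and $d|\I|\to\infty$. Then, whenever $a<b$,
\[
\lim_{d\to\infty}\mathrm{Prob}_{\mathcal F_d'}\left(a<\frac{N_\I(C_f)-(d-1)(p-1)|\I|}{\sqrt{\frac{2(p-1)}{\pi^2}\log(d|\I|)}}<b\right)=\frac1{\sqrt{2\pi}}\int_a^be^{-x^2/2}\,dx.
\]
\end{thm}

It costs nothing to treat all intervals at once. If $\I$ has endpoints $x_1<x_2$, define $\sigma\geq0$ by
\begin{equation}\label{sigma}
\sigma^2=\frac{p-1}{\pi^2}\sum_{k=1}^d\frac{(\sin2\pi kx_2-\sin2\pi kx_1)^2}{k}.
\end{equation}

\begin{thm}\label{general}
Let $\I\subset[-1/2,1/2)$ be an interval, possibly depending on $d$, such that $\sigma\to\infty$ as $d\to\infty$. Then $(N_\I-2g|\I|)/\sigma$ converges in distribution to a standard Gaussian.
\end{thm}

\begin{rem}
The symmetry of $\I$ is not written in the statement of \cite[Theorem 1.1]{bdfls}, but it is the standing convention of that paper (see its Sections 2 and 5). It cannot be omitted from Theorem \ref{mainthm}: for $\I=[1/8,1/4]$ the correct variance is half as large. In Remark \ref{nonsym} we evaluate $\sigma$ in general and check that Theorem \ref{general} covers every fixed or mesoscopic interval, except for the upper and lower half circles, where the variance is bounded.
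\end{rem}

The proof in \cite{bdfls} factors the zeta function into $L$-functions, traps each counting function between two Beurling--Selberg approximations, and computes all mixed moments of the resulting character sums. Two observations let us dispense with this. First, up to a bounded error, a smoothed count of zeroes is a \emph{linear} form in bounded random variables indexed by the primes, and any few of these variables are \emph{exactly} independent. Its moments are therefore equal to those of a sum of independent variables, and only the variance has to be computed. Second, if we smooth by averaging over translates of $\I$ against a positive kernel, the error involves only the zeroes near the endpoints, and the same kernel bounds their number. Besides the standard facts about $C_f$, we quote only the prime polynomial theorem and the method of moments.

The ingredients have precedents. The general plan of smoothing and passing to a sum over primes is that of \cite{fr}, and goes back to Selberg. Lemma \ref{indep} is a probabilistic form of \cite[Lemma 9.1]{bdfls}, which extends \cite[Lemmas 5.2 and 6.2]{entin}, and the estimate \eqref{sinsum} is essentially in \cite[Proposition 4.1]{fr}; we prove both. Comparing moments with those of an independent model is the device used by Billingsley \cite{bill1} for the Erd\H os--Kac theorem. Smoothing by convolution, with the error controlled by a local bound on the number of zeroes, was used for the Riemann zeta function by Rodgers \cite{rodgers} and by Maples and Rodgers \cite{mr}. For hyperelliptic curves, a variance of the same shape as \eqref{fourlogs} was obtained by \c Ci\c cek, Darbar and Lumley \cite{cdl}.

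\subsection{Outline of the article}
Section \ref{a-s} contains the independence lemma, and Section \ref{explicit} writes smooth sums over the zeroes as sums over primes. In Section \ref{kernel} we smooth the counting function. The variance of the resulting sum is found in Section \ref{2mom} and its limiting law in Section \ref{genmom}. Both theorems are deduced in Section \ref{proof}.

\section{Basic Artin--Schreier theory}\label{a-s}

Let $\tr_k:\F_{q^k}\to\F_p$ be the absolute trace. Define $\rho:\F_p\to\mathbb R$ by $\rho(0)=p-1$ and $\rho(t)=-1$ for $t\neq0$. This function has mean $0$ and mean square $p-1$. By the additive form of Hilbert's Theorem 90, for $c\in\F_{q^k}$ the equation $Y^p-Y=c$ has $1+\rho(\tr_kc)$ solutions in $\F_{q^k}$. The affine model of $C_f$ is smooth, and $C_f$ has a single point at infinity, which is rational. Hence, taking logarithms in \eqref{zeta}, we have for $k\geq1$
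\begin{equation}\label{count}
-q^{k/2}\sum_{j=1}^{2g}e^{2\pi ik\theta_j}=\#C_f(\F_{q^k})-q^k-1=\sum_{\alpha\in\F_{q^k}}\rho(\tr_kf(\alpha)).
\end{equation}

By a \emph{prime} $P$ we mean a monic irreducible polynomial in $\F_q[X]$. The number $\pi_q(m)$ of primes of degree $m$ satisfies $m\pi_q(m)=q^m+O(q^{m/2})$ \cite[Theorem 2.2]{rosen}. If $\alpha$ is a root of $P$, we put
\[
t_P=\tr_{\deg P}f(\alpha),\qquad \xi_P=\rho(t_P).
\]
These random variables do not depend on the choice of the root.

\begin{lem}\label{indep}
If $P_1,\dots,P_s$ are distinct primes whose degrees add up to at most $d$, then $t_{P_1},\dots,t_{P_s}$ are independent and uniformly distributed in $\F_p$.
\end{lem}

\begin{proof}
Let $\mathcal F_d$ be the set of all polynomials of degree $d$, and let $\mathcal H$ be the span of $X,\dots,X^{\lfloor d/p\rfloor}$ over $\F_q$. Consider the map
\[
\mathcal F_d'\times\mathcal H\to\mathcal F_d,\qquad (f,H)\mapsto f+H^p-H.
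\]
It is injective, because $H^p-H$ is additive in $H$ and its degree is a positive multiple of $p$ when $H\neq0$. Both sides have $(q-1)q^d$ elements, so it is bijective. Adding $H^p-H$ to $f$ changes no $t_P$, so we may take $f$ uniform in $\mathcal F_d$. Then $a_0,\dots,a_{d-1}$ are unrestricted, so $f$ is uniform modulo $P_1\cdots P_s$. By the Chinese remainder theorem its images in the fields $\F_q[X]/(P_i)$ are independent and uniform. The lemma follows because the trace is a surjective homomorphism.
\end{proof}

\section{Explicit formula}\label{explicit}

For a real integrable function $h$ on $\mathbb R/\mathbb Z$, write $c_k(h)=\int h(x)\cos(2\pi kx)\,dx$. From now on $K$ is an integer with $1\leq K\leq d/2$.

\begin{lem}\label{EF}
Let $h$ be a real trigonometric polynomial of degree at most $K$ with $\int|h|\leq1$, and set
\[
W_h=\sum_{\deg P\leq K}w_P\,\xi_P,\qquad\text{where}\quad w_P=-2m\big(c_m(h)q^{-m/2}+c_{2m}(h)q^{-m}\big),\quad m=\deg P.
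\]
Then $w_P=O(1)$, and
\begin{gather}
\sum_{j=1}^{2g}h(\theta_j)=2g\int h+W_h+O(1)\qquad\text{for every }f\in\mathcal F_d',\label{linear}\\
\langle W_h^2\rangle=(p-1)\sum_{\deg P\leq K}w_P^2=4(p-1)\sum_{m=1}^Km\,c_m(h)^2+O(1).\label{variance}
\end{gather}
\end{lem}

\begin{proof}
Write $c_k=c_k(h)$. We have $|c_k|\leq1$, so $w_P=O(1)$. The sum $T_k=\sum_je^{2\pi ik\theta_j}$ is real by \eqref{count}. Thus $T_{-k}=T_k$, and the Fourier expansion of $h$ gives
\[
\sum_jh(\theta_j)=2g\int h+2\sum_{k=1}^Kc_kT_k.
\]
Now sort the $\alpha$ in \eqref{count} by their minimal polynomial $P$. If $\deg P$ is $k$ or $k/2$, then $\tr_kf(\alpha)$ is $t_P$ or $2t_P$, and in both cases $\alpha$ contributes $\xi_P$ since $p$ is odd. The other $\alpha$ have degree at most $k/3$, and there are $O(q^{k/3})$ of them. Therefore
\[
T_k=-q^{-k/2}\sum_{\deg P\in\{k,\,k/2\}}(\deg P)\,\xi_P+O(q^{-k/6}).
\]
The errors are summable and $c_k=0$ for $k>K$, so \eqref{linear} follows.

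As $2K\leq d$, Lemma \ref{indep} shows that the $\xi_P$ occurring in $W_h$ are pairwise independent, with mean $0$ and variance $p-1$. This is the first equality in \eqref{variance}. The second holds because the contribution of the primes of degree $m$ to $\sum w_P^2$ is
\[
4m\cdot\frac{m\pi_q(m)}{q^m}\big(c_m+c_{2m}q^{-m/2}\big)^2=4mc_m^2+O(mq^{-m/2}).\qedhere
\]
\end{proof}

\section{The Jackson kernel}\label{kernel}

Let $M=\lceil K/2\rceil$ and $D(y)=\sin(\pi My)/\sin(\pi y)$. The Jackson kernel $J=D^4/\int D^4$ is the normalized square of the Fej\'er kernel. It is an even, nonnegative trigonometric polynomial of degree $2M-2\leq K$, with integral $1$. We have $|D(y)|\leq\min\{M,1/(2|y|)\}$ for $|y|\leq1/2$, and $D(y)\geq2M/\pi$ for $|y|\leq1/(2K)$. Hence $\int D^4\asymp K^3$ and $\int|y|D(y)^4\,dy\ll K^2$, so that
\begin{equation}\label{jackson}
J(y)\gg K\quad\text{for }|y|\leq\frac1{2K},\qquad\qquad\int|y|J(y)\,dy\ll\frac1K.
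\end{equation}

Let $\chi_\I$ be the characteristic function of $\I$ on $\mathbb R/\mathbb Z$. The convolution $\chi_\I*J$ is a nonnegative trigonometric polynomial of degree at most $K$ with integral $|\I|$, so Lemma \ref{EF} applies to it. We put
\[
W=W_{\chi_\I*J}.
\]

\begin{prop}\label{smoothing}
For every interval $\I$, we have $\big\|N_\I-2g|\I|-W\big\|_2\ll d/K$.
\end{prop}

\begin{proof}
If $A$ is the closed arc of length $1/K$ centered at $x$, then $KN_A\ll\sum_jJ(\theta_j-x)$ by \eqref{jackson} and the positivity of $J$. Apply Lemma \ref{EF} to $h=J(\,\cdot-x)$. Since \eqref{variance} gives $\|W_h\|_2\ll K$, we get $K\|N_A\|_2\ll g+K\ll d$. An arbitrary arc $A$ is covered by at most $K|A|+1$ such arcs, so
\begin{equation}\label{local}
\|N_A\|_2\ll d|A|+d/K.
\end{equation}

An angle lying in exactly one of $\I$ and $\I+y$ is within distance $|y|$ of an endpoint of $\I$. Hence $\|N_\I-N_{\I+y}\|_2\ll d|y|+d/K$ by \eqref{local}. Since $\sum_j(\chi_\I*J)(\theta_j)=\int N_{\I+y}\,J(y)\,dy$, the triangle inequality and \eqref{jackson} give
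\[
\Big\|N_\I-\sum_j(\chi_\I*J)(\theta_j)\Big\|_2\leq\int\|N_\I-N_{\I+y}\|_2\,J(y)\,dy\ll\frac dK.
\]
It remains to apply \eqref{linear} to $\chi_\I*J$.
\end{proof}

\section{Second moment}\label{2mom}

\begin{lem}\label{second}
For every interval $\I$, we have $\langle W^2\rangle=\sigma^2+O(d/K)$.
\end{lem}

\begin{proof}
We have $c_k(\chi_\I)=(\sin2\pi kx_2-\sin2\pi kx_1)/(2\pi k)$, so that $\sigma^2=4(p-1)\sum_{k=1}^dk\,c_k(\chi_\I)^2$. Since $J$ is even, $c_k(\chi_\I*J)=c_k(\chi_\I)c_k(J)$, which vanishes for $k>K$. For all $k\geq1$, \eqref{jackson} gives
\[
0\leq1-c_k(J)^2\leq2\int(1-\cos2\pi ky)J(y)\,dy\ll k/K.
\]
By \eqref{variance}, $|\langle W^2\rangle-\sigma^2|\ll1+\sum_{k=1}^dk\cdot k^{-2}\cdot k/K\ll d/K$.
\end{proof}

To evaluate $\sigma$, let $\|x\|$ be the distance from $x$ to $\mathbb Z$ and put $\lambda(x)=\log(1+d\|x\|)$.

\begin{lem}
Uniformly for real $x$,
\begin{equation}\label{sinsum}
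\sum_{k=1}^d\frac{2\sin^2\pi kx}{k}=\lambda(x)+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $r=1-1/d$. Both $\sum_{k\leq d}(1-r^k)/k$ and $\sum_{k>d}r^k/k$ are at most $1$. So, up to $O(1)$, our sum is
\[
\sum_{k\geq1}\frac{r^k(1-\cos2\pi kx)}k=\log\frac{|1-re^{2\pi ix}|}{1-r}=\frac12\log\big(1+4rd^2\sin^2\pi x\big)=\lambda(x)+O(1).\qedhere
\]
\end{proof}

\section{General moments}\label{genmom}

We use the method of moments: if each moment of a sequence of real random variables tends to the corresponding moment of the standard Gaussian, then the sequence tends to that law in distribution \cite[Theorem 30.2]{bill2}.

\begin{prop}\label{gaussian}
Suppose that $\sigma\to\infty$, $d/K\to\infty$ and $d/K=o(\sigma^2)$. Then $W/\sigma$ converges in distribution to a standard Gaussian.
\end{prop}

\begin{proof}
Let $W^*=\sum_{\deg P\leq K}w_P\,\rho(t_P^*)$, where the weights are those of $W$ and the $t_P^*$ are fully independent and uniform in $\F_p$. Fix $n\geq1$. Each term in the expansion of $W^n$ involves at most $n$ primes, of total degree at most $nK$. As soon as $d/K\geq n$, Lemma \ref{indep} therefore gives
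\begin{equation}\label{match}
\langle W^n\rangle=\E\big[(W^*)^n\big].
\end{equation}

The $w_P$ are bounded and $\sigma\to\infty$, so Taylor's formula gives, uniformly in $P$ and in complex $|z|\leq1$,
\[
\E\,e^{zw_P\rho(t_P^*)/\sigma}=1+\frac{(p-1)w_P^2z^2}{2\sigma^2}+O\Big(\frac{w_P^2}{\sigma^3}\Big)
=\exp\left(\frac{(p-1)w_P^2}{\sigma^2}\Big(\frac{z^2}2+O\Big(\frac1\sigma\Big)\Big)\right).
\]
By \eqref{variance} and Lemma \ref{second}, $(p-1)\sum w_P^2\sim\sigma^2$. Multiplying over $P$, we find that $\E\,e^{zW^*/\sigma}\to e^{z^2/2}$ uniformly on $|z|\leq1$. By Cauchy's formula the derivatives at $0$ converge too. Thus the moments of $W^*/\sigma$ tend to the Gaussian moments, and by \eqref{match} so do those of $W/\sigma$.
\end{proof}

\section{Proof of main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $K=\lfloor d/\sqrt\sigma\rfloor$. Since $\sigma\to\infty$ and $\sigma^2\ll\log d$, we have $1\leq K\leq d/2$ for large $d$, and $d/K\sim\sqrt\sigma$. By Proposition \ref{gaussian}, $W/\sigma$ tends in distribution to a standard Gaussian. By Proposition \ref{smoothing},
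\[
\left\|\frac{N_\I-2g|\I|}\sigma-\frac W\sigma\right\|_2\ll\frac1{\sqrt\sigma}\longrightarrow0,
\]
so $(N_\I-2g|\I|)/\sigma$ has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Here $x_2=-x_1=|\I|/2$, and \eqref{sigma} and \eqref{sinsum} give
\[
\sigma^2=\frac{4(p-1)}{\pi^2}\sum_{k=1}^d\frac{\sin^2(\pi k|\I|)}k=\frac{2(p-1)}{\pi^2}\lambda(|\I|)+O(1).
\]
In both regimes $\lambda(|\I|)\sim\log(d|\I|)\to\infty$. Since $2g=(d-1)(p-1)$, Theorem \ref{general} gives the result.
\end{proof}

\begin{rem}\label{meanvar}
Taking $K=\lfloor d/2\rfloor$ in Proposition \ref{smoothing} and Lemma \ref{second}, and using $\langle W\rangle=0$, we also see that $N_\I$ has mean $2g|\I|+O(1)$ and standard deviation $\sigma+O(1)$, uniformly in $\I$.
\end{rem}

\begin{rem}\label{nonsym}
For an arbitrary interval, \eqref{sinsum} and the identity
\[
(\sin2B-\sin2A)^2=2\sin^2(B-A)-2\sin^2(A+B)+\sin^22A+\sin^22B
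\]
give
\begin{equation}\label{fourlogs}
\sigma^2=\frac{p-1}{\pi^2}\Big[\lambda(|\I|)-\lambda(x_1+x_2)+\tfrac12\lambda(2x_1)+\tfrac12\lambda(2x_2)\Big]+O(1).
\end{equation}
If $\I$ is fixed and not symmetric, the bracket is $\frac\nu2\log d+O_\I(1)$, where $\nu$ is the number of endpoints outside $\{0,\pm1/2\}$. So $\sigma\to\infty$ unless $\I$ is the upper or lower half circle. In that case $\sigma=0$, and $N_\I$ has bounded variance by Remark \ref{meanvar}.

Now let $\ell=|\I|\leq1/6$ and $s=\|x_1+x_2\|$. The numbers $\|2x_1\|$ and $\|2x_2\|$ are $\|s-\ell\|$ and $\|s+\ell\|$ in some order. If $s\geq2\ell$, both are at least $s/2$, and the bracket is at least $\lambda(\ell)-\log2$. If $s<2\ell$, then $\|s+\ell\|\geq\ell$, and the bracket is at least $\frac12\lambda(\ell)-\log2$. Hence $\sigma\to\infty$ whenever $|\I|\to0$ and $d|\I|\to\infty$, wherever $\I$ is placed.
\end{rem}

\begin{rem}
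The argument also yields \cite[Proposition 1.3]{bdfls}, on the zeroes of the two $L$-functions attached to a nontrivial character $\psi$ of $\F_p$ and to $\bar\psi$. Their $2(d-1)$ angles satisfy the equality between the outer terms of \eqref{count} with $\rho=\psi+\bar\psi$, which is real and has mean $0$ and mean square $2$. The term of $W_h$ at a prime $P$ of degree $m$ becomes
\[
-2m\big(c_mq^{-m/2}\rho(t_P)+c_{2m}q^{-m}\rho(2t_P)\big).
\]
This is a bounded function of $t_P$ with mean $0$ and variance $4m^2q^{-m}\big(2c_m^2+O(q^{-m/2})\big)$. Nothing else about these terms was used, so both theorems hold for these angles with $p-1$ replaced by $2$.
\end{rem}

\end{document}
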